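\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Hi}{{\cal H}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Moments of the density matrix and exact orbital-free kinetic energy
functional for one-dimensional Fermi gases under arbitrary confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a Green's function method for non-interacting fermions on a line,
based on the resolvent of the overlap matrix of a half-line. For any smooth
confinement and any particle number $N$, all moments of the one-body density
matrix follow in closed form from the poles of this Green's function. We then
prove an exact formula for the kinetic energy functional. For every density
of finite von Weizs\"acker energy, $E_{kin}[n]$ is the infimum of
$\frac12\int dx\int_0^1ds\,[\partial_xb-b\,\Hi(b^2)]^2$ over real functions
$b(x,s)$ with $\int_0^1b^2\,ds=n(x)$, where $\Hi$ is the Hilbert transform in
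$s$. The formula contains no orbitals, no orthogonality or occupation
constraint, and no reference to $N$. Expanding $b$ on $K$ fixed functions of
$s$ gives a local polynomial energy for $K$ fields on the line. This bounds
$E_{kin}[n]$ from above with relative error $O(K^{-1}\ln K)$, uniformly in
the density and in $N$. No fixed basis gives a better power of $K$.
\end{abstract}
\maketitle

\section{Introduction}

A spin-polarized gas of fermionic atoms in a tight waveguide comes close to
an ideal one-dimensional (1D) Fermi gas. Its profiles are shaped only by the
trap and by the Pauli principle. It is therefore a natural setting for an old
question of density functional theory: how does the kinetic energy of
independent fermions depend on their density?

Minguzzi, Vignolo and Tosi \cite{mvt}, extending Ref.~\cite{vmt}, wrote the
moments of the one-body density matrix as partial traces of the resolvent of
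the position operator. They evaluated the moments up to the fourth for
harmonic confinement, where the matrices involved are banded, by broadening
the resolvent and truncating an infinite determinant. They also examined the
unknown operator which turns the density $n(x)$ into the kinetic energy
density $T(x)$. They found that no function of the local density can represent
it, and they displayed an exact relation between density and local chemical
potential in the harmonic trap.

Closed expressions for harmonic traps are now available in any dimension
\cite{bvz,bm}. For general 1D wells there are uniform semiclassical
approximations \cite{ribeiro}. The exact kinetic energy functional is defined
by a constrained search \cite{levy,lieb}, and its reformulations
\cite{holas,kumar} involve a number of unknown functions which grows with the
particle number $N$. Rigorous results in terms of the density alone take the
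form of asymptotic expansions \cite{csirik} or of bounds. With $\hbar=m=1$,
the bounds involve the Thomas--Fermi and von Weizs\"acker energies
\begin{equation}
E_{TF}[n]=\frac{\pi^2}{6}\int n^3\,dx,\qquad
E_W[n]=\frac12\int[(\sqrt n)']^2\,dx .
\end{equation}
The classical ones are $E_W\le E_{kin}\le E_W+E_{TF}$ \cite{ho,my}. Read and
Schulz \cite{rs} have recently proved the sharp Lieb--Thirring inequality
$E_{kin}\ge\frac34E_{TF}$. Carvalho Corso and Garrigue \cite{cg} have
enclosed $E_{kin}$ in an interval of width $4E_W-3E_{TF}/N^2$, which closes
only for profiles proportional to a hyperbolic secant.

In this paper we obtain an identity for $E_{kin}[n]$ which holds for all
densities, together with the moments of the density matrix for all
confinements. Our tool is the overlap matrix of a half-line. This matrix is
familiar from the theory of entanglement \cite{klich,cmv}. The idea of
following it as the end of the half-line moves, in order to estimate the
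kinetic energy, is due to Read and Schulz \cite{rs}, who extended a
one-orbital argument of Benguria and Loss \cite{bl}. The new point is that
the passage from the state to a spectral density of this matrix can be
reversed. The spectral density may be prescribed freely, and the Pauli
principle amounts to confining it to the interval $[0,1]$.

We set out the method in Sec.~\ref{sec:method} and apply it to the second and
fourth moments in Sec.~\ref{sec:moments}. The main result,
Eq.~(\ref{main}), is proved in Sec.~\ref{sec:functional}. In
Sec.~\ref{sec:finite} we show that a number of fields independent of $N$
achieves any given relative accuracy, and in Sec.~\ref{sec:profiles} we
recover the ground-state profiles from these fields.
Section~\ref{sec:summary} summarizes the results. The Appendix shows that the
rate of convergence is optimal up to logarithms.

\section{The method}
\label{sec:method}

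Let $V_{ext}(x)\ge0$ be smooth and tend to infinity as $|x|\to\infty$. Let
$\psi_i$ be the real eigenfunctions of $\hat H=\hat p^2/2+V_{ext}$, with
levels $\epsilon_1<\epsilon_2<\cdots$. We collect the occupied orbitals in a
vector $u(x)=(\psi_1(x),\dots,\psi_N(x))$, so that the density matrix is
$\rho(x,x_1)=\langle u(x),u(x_1)\rangle$. In terms of
\begin{equation}
\rho_{kl}(x)=\left[\partial_x^k\partial_{x_1}^l\rho(x,x_1)\right]_{x_1=x},
\end{equation}
the two families of moments studied in Ref.~\cite{mvt} are
\begin{equation}
P_l=(-i)^l\rho_{0l},\qquad
S_l=\left(\frac i2\right)^l\sum_{k=0}^l(-1)^k\binom lk\rho_{k,l-k}.
\label{PS}
\end{equation}

The overlap matrix and its Green's function are defined by
\begin{equation}
M(x)=\int_{-\infty}^x|u(y)\rangle\langle u(y)|\,dy,\qquad
G(x,z)=\langle u(x),[z-M(x)]^{-1}u(x)\rangle .
\label{MG}
\end{equation}
The matrix $M$ increases from $0$ to $1$, and its derivative
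$M'=|u\rangle\langle u|$ has rank one. Hence
$G=-\partial_x\ln\det(z-M)$.

\subsection{Expression for the moments}

{\it For every $x$ the eigenvalues of $M(x)$ are simple,
$0<m_1<\dots<m_N<1$, and they are smooth functions with $m_j'>0$. Define}
\begin{equation}
b_j=\sqrt{m_j'},\qquad B_{jk}=\frac{b_jb_k}{m_j-m_k}\quad(j\ne k),\qquad
B_{jj}=0,\qquad D=\frac d{dx}-B .
\label{discrete}
\end{equation}
{\it Then, for all $k,l\ge0$,}
\begin{equation}
\rho_{kl}(x)=\langle D^kb,D^lb\rangle .
\label{allmoments}
\end{equation}

To prove this we use Sturm's property of the orbitals. The determinant
$\det[\psi_i(x_k)]_{i,k\le L}$ is the Dirichlet ground state in the connected
region $x_1<\dots<x_L$, and so has no zeros there \cite{girardeau}. It
follows that a non-zero combination of $\psi_1,\dots,\psi_N$ has at most
$N-1$ zeros. It also follows that, given $L\le N-1$ points, some combination
changes sign exactly at those points: take the determinant of order $L+1$
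with $L$ of its arguments fixed.

Let $\xi$ be a real eigenvector of $M(x)$ with eigenvalue $m$, and put
$\phi(y)=\langle\xi,u(y)\rangle$. Since $\phi$ has finitely many zeros,
$0<m<1$. The eigenvalue equation says that
\[
w(y)=[\Theta(x-y)-m]\,\phi(y)
\]
is orthogonal to $\psi_1,\dots,\psi_N$, where $\Theta$ is the step function.
Suppose that $\phi(x)=0$. Then $w$ is continuous and has the same zeros as
$\phi$, so it changes sign at most $N-1$ times. A combination of the orbitals
with the same sign changes is not orthogonal to $w$, which is a
contradiction. Thus no eigenvector is orthogonal to $u(x)$. In particular
every eigenspace is one-dimensional.

We may now choose smooth normalized eigenvectors $\xi_j(x)$ with
$\langle\xi_j,u\rangle>0$. First-order perturbation theory gives
$m_j'=\langle\xi_j,u\rangle^2$ and $\xi_j'=\sum_kB_{jk}\xi_k$. The orthogonal
matrix $U(x)$ with rows $\xi_j$ therefore satisfies
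\begin{equation}
U'=BU,\qquad b=Uu .
\label{frame}
\end{equation}
Hence $D^kb=U\,d^ku/dx^k$, and Eq.~(\ref{allmoments}) follows.

\subsection{Reconstruction of the state}

{\it Every family of smooth functions $m_1<\dots<m_N$ with $m_j'>0$,
$m_j(-\infty)=0$ and $m_j(+\infty)=1$ is the overlap spectrum of a set of $N$
orthonormal orbitals, for which Eq.~(\ref{allmoments}) holds.}

Indeed, define $b$ and $B$ by Eq.~(\ref{discrete}), solve $U'=BU$ with
$U(0)=1$, and set $u=U^Tb$. The matrix $U$ is orthogonal because $B$ is
antisymmetric. With $\Sigma={\rm diag}(m_j)$ we have
\begin{equation}
\Sigma'+[\Sigma,B]=|b\rangle\langle b|,\qquad\text{and hence}\qquad
(U^T\Sigma U)'=|u\rangle\langle u| .
\label{key}
\end{equation}
Integration shows that the overlap matrix of $u$ is $U^T\Sigma U$. It tends
to $1$ as $x\to+\infty$, so the components of $u$ are orthonormal.
Equation~(\ref{allmoments}) follows from Eq.~(\ref{frame}) as before.

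\section{Kinetic energy and momentum flux densities and their fluctuations}
\label{sec:moments}

The lowest cases of Eq.~(\ref{allmoments}) are $n=\sum_jm_j'$ and
\begin{equation}
\tau(x)\equiv\rho_{11}(x)=\sum_{j=1}^Nm_j'
\left(\frac{m_j''}{2m_j'}-\sum_{k\ne j}\frac{m_k'}{m_j-m_k}\right)^2 .
\label{tau}
\end{equation}
We also put $\sigma=\rho_{22}=|D^2b|^2$. The identity
$\rho_{kl}'=\rho_{k+1,l}+\rho_{k,l+1}$ and Eq.~(\ref{PS}) then give the
kinetic energy density $T=P_2/2$, the momentum flux density $\Pi=S_2$ and the
fourth moments:
\begin{equation}
T=\frac\tau2-\frac{n''}4,\qquad \Pi=\tau-\frac{n''}4,\qquad
P_4=\sigma-2\tau''+\frac{n''''}2,\qquad
S_4=\sigma-\frac{\tau''}2+\frac{n''''}{16}.
\label{low}
\end{equation}
These fix the fluctuations defined in Ref.~\cite{mvt}, namely
$\Delta\Pi=S_4-\Pi^2/n$ and $\Delta T=P_4/4-T^2/n+\frac12[n(T/n)']'$. No
broadening or truncation is involved.

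The functions $m_j$ are themselves determined without orbitals. By the two
results of Sec.~\ref{sec:method}, they minimize $\int(\tau/2+V_{ext}n)\,dx$
among all ordered increasing families running from $0$ to $1$.

As a check, take $N=2$ in the harmonic trap of unit frequency, and put
$c=(2\pi)^{-1/2}$. At $x=0$ the two eigenvalues are $\frac12\pm c$, with first
derivatives $1/(2\sqrt\pi)$ and second derivatives $\mp3c/2$. The bracket in
Eq.~(\ref{tau}) equals $\mp\sqrt2$. Thus $\tau(0)=2/\sqrt\pi$, which is the
value given by the Hermite functions.

Equation~(\ref{tau}) still contains $N$ functions. We next remove this
dependence on $N$ by replacing the poles of $G$ with a cut.

\section{The kinetic energy functional}
\label{sec:functional}

Let $n\ge0$ be any function such that $\sqrt n$ and $(\sqrt n)'$ are square
integrable. Its integral need not be an integer. The kinetic energy
functional is
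\begin{equation}
E_{kin}[n]=\inf\left\{\tfrac12\Tr\hat p^2\gamma\;:\;0\le\gamma\le1,\ 
\gamma(x,x)=n(x)\right\}.
\label{search}
\end{equation}
It is convex in $n$, it satisfies $E_{kin}\ge E_W$ \cite{ho}, and it equals
$\int T\,dx$ at the ground-state density of any trap. We may restrict the
search to real kernels, by averaging $\gamma$ with its complex conjugate.

The finite Hilbert transform
\begin{equation}
(\Hi a)(s)={\rm P}\!\int_0^1\frac{a(t)}{s-t}\,dt
\end{equation}
is an antisymmetric operator of norm $\pi$ on $L^2(0,1)$. We write
$\|\cdot\|$ for the norm of this space. By a {\it field} we mean a bounded
real function $b(x,s)$ on $\mathbb R\times(0,1)$ such that $b$ and
$\partial_xb$ are square integrable. We define
\begin{equation}
n_b(x)=\int_0^1b^2\,ds,\qquad Db=\partial_xb-b\,\Hi(b^2),\qquad
F[b]=\frac12\int dx\int_0^1ds\,(Db)^2 .
\label{F}
\end{equation}
Our main result is that {\it for every density $n$ as above}
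\begin{equation}
\boxed{\;E_{kin}[n]=\inf\left\{F[b]\;:\;n_b=n\right\}.\;}
\label{main}
\end{equation}
We prove the two inequalities in turn.

\subsection{From a field to a density matrix}
\label{sec:forward}

{\it Every field $b$ determines a density matrix $\gamma_b$ with
$0\le\gamma_b\le1$. Its density is $n_b$, and
$\tau_b(x)\equiv[\partial_x\partial_{x_1}\gamma_b]_{x_1=x}=\|Db\|^2$.}

Let $B(x)$ be the operator $\phi\mapsto b\,\Hi(b\phi)$ on $L^2(0,1)$. It is
antisymmetric and uniformly bounded. It is also strongly continuous in $x$,
since $b$ is bounded and $x\mapsto b(x,\cdot)$ is continuous in $L^2(0,1)$.
The Dyson series therefore solves $U'=BU$, $U(0)=1$, in the strong sense, and
$U(x)$ is orthogonal. We set
\begin{equation}
u(x)=U(x)^Tb(x,\cdot),\qquad \gamma_b(x,x_1)=\langle u(x),u(x_1)\rangle .
\label{gammab}
\end{equation}
Then $\|u\|^2=n_b$ and $u'=U^TDb$, which gives the two stated profiles.

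Let $\Sigma$ be multiplication by $s$. The kernel of $B$ is
$b(x,s)b(x,t)/(s-t)$, so $[\Sigma,B]=|b\rangle\langle b|$. Thus
Eq.~(\ref{key}) holds again, now with $\Sigma'=0$. The operator
$M=U^T\Sigma U$ lies between $0$ and $1$, and for every $\phi$
\begin{equation}
\int_{x_1}^{x_2}\langle u(x),\phi\rangle^2\,dx
=\langle\phi,[M(x_2)-M(x_1)]\phi\rangle\le\|\phi\|^2 .
\end{equation}
The map $J:\phi\mapsto\langle u(\cdot),\phi\rangle$ is therefore a contraction
from $L^2(0,1)$ to $L^2(\mathbb R)$. Since $\gamma_b=JJ^T$, we obtain the
Pauli condition $0\le\gamma_b\le1$.

This proves $E_{kin}[n_b]\le F[b]$. For the field $b=\sqrt{n(x)}$ we have
$\Hi(b^2)=n\ln[s/(1-s)]$. The logarithm has mean $0$ and mean square
$\pi^2/3$ on $(0,1)$, so this choice returns the bound of March and Young
\cite{my},
\begin{equation}
E_{kin}[n]\le F[\sqrt n\,]=E_W[n]+E_{TF}[n].
\label{MY}
\end{equation}

\subsection{From a density matrix to a field}
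\label{sec:backward}

{\it Let $r=e^{-\delta}$ with $\delta>0$. Let $\gamma$ be real, with
$0\le\gamma\le1$, density $n/r$ and finite kinetic energy. Then there is a
field with}
\begin{equation}
n_b=n,\qquad F[b]\le\frac r2\Tr\hat p^2\gamma .
\label{back}
\end{equation}

Write $\gamma=\sum_i\nu_i|\phi_i\rangle\langle\phi_i|$ with real orthonormal
$\phi_i$, and let $u(x)$ be the sequence $(\sqrt{\nu_i}\,\phi_i(x))$ in
$\ell^2$. Then $|u|^2=n/r$ is bounded and
$\int|u'|^2dx=\Tr\hat p^2\gamma$. Define $M$ and $G$ by Eq.~(\ref{MG}), so
that $0\le M\le{\rm diag}(\nu_i)\le1$. With $R=(z-M)^{-1}$ we have
$\partial_xR=R|u\rangle\langle u|R$, and therefore
\begin{equation}
\partial_xG=2\langle u',Ru\rangle+G^2 .
\label{riccati}
\end{equation}
The expansion of this equation at large $z$ is the rule for moments used in
Ref.~\cite{rs}.

We evaluate $G$ on an ellipse around $[0,1]$. For $s=(1+\cos\theta)/2$ with
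$0<\theta<\pi$, let
\begin{equation}
z(\theta)=\frac12+\frac14\left(r^{-1}e^{i\theta}+re^{-i\theta}\right),\qquad
R(\theta)=[z(\theta)-M]^{-1}.
\end{equation}
For a spectral value $m=(1+\cos\varphi)/2$ we have
\begin{equation}
z(\theta)-m=\frac{e^{i\theta}}{4r}
\left(1-re^{-i(\theta-\varphi)}\right)\left(1-re^{-i(\theta+\varphi)}\right).
\label{factor}
\end{equation}
The generating function of the Chebyshev polynomials
$\chi_k(\cos\varphi)=\sin k\varphi/\sin\varphi$ then gives the
norm-convergent series
\begin{equation}
R(\theta)=4\sum_{k\ge1}r^ke^{-ik\theta}\chi_k(2M-1).
\label{series}
\end{equation}
The operator
\begin{equation}
Q=-\frac1\pi{\rm Im}\,R(\theta)
=\frac{\sinh\delta\,\sin\theta}{2\pi}\,R(\theta)R(-\theta)
\label{Q}
\end{equation}
is real and positive. We apply to Eq.~(\ref{series}) the elementary integrals
$\int_0^1\sin k\theta\,ds=(\pi/4)\delta_{k1}$ and
$\Hi(\sin k\theta)=\pi\cos k\theta$. They give
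\begin{equation}
\int_0^1Q\,ds=r,\qquad \Hi Q={\rm Re}\,R .
\label{Qprop}
\end{equation}

Now set $a=\langle u,Qu\rangle$ and $b=\sqrt a$. By Eq.~(\ref{Qprop}) we have
$n_b=n$ and $G(x,z(\theta))=\Hi a-i\pi a$. Both $a$ and $\Hi a$ are bounded.
The imaginary part of Eq.~(\ref{riccati}) reads
\begin{equation}
\partial_xa-2a\,\Hi a=2\langle u',Qu\rangle .
\label{imag}
\end{equation}
By the Schwarz inequality the right-hand side is at most
$2b\,\langle u',Qu'\rangle^{1/2}$ in modulus. Differentiating
$\sqrt{a+\varepsilon}$ and letting $\varepsilon\to0$, we see that $b$ is a
field, with $\partial_xb=0$ almost everywhere on the set where $b=0$. The
left-hand side of Eq.~(\ref{imag}) is $2b\,Db$. Hence
$(Db)^2\le\langle u',Qu'\rangle$, and integration over $s$ gives
\begin{equation}
\|Db\|^2\le r\,|u'(x)|^2 .
\label{pointwise}
\end{equation}
A further integration over $x$ proves Eq.~(\ref{back}).

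It remains to let $r\to1$. For $\frac23\le r<1$ the density $n/r$ is a convex
combination of $n$ and $3n/2$, the latter with weight $2(1-r)/r$. Convexity,
Eq.~(\ref{MY}) for $3n/2$ and the bound $E_W\le E_{kin}$ give
\begin{align}
rE_{kin}[n/r]&\le(3r-2)E_{kin}[n]
+2(1-r)\left(\tfrac32E_W[n]+\tfrac{27}8E_{TF}[n]\right)\nonumber\\
&\le E_{kin}[n]+\tfrac{27}4(1-r)E_{TF}[n].
\label{convex}
\end{align}
Equations~(\ref{back}) and (\ref{convex}) show that the infimum of $F$ does
not exceed $E_{kin}[n]$. This completes the proof of Eq.~(\ref{main}).

\subsection{Structure of the functional}

Put $a=b^2$ for any field. The cube of the Cauchy transform of $a$ has zero
integral along the upper side of the real axis. Its imaginary part gives
$\int a(\Hi a)^2ds=(\pi^2/3)\int a^3ds$, and so
\begin{equation}
F[b]=\int dx\int_0^1ds\left[\frac12(\partial_xb)^2+\frac{\pi^2}6a^3
-\frac12(\partial_xa)\,\Hi a\right].
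\label{three}
\end{equation}
The density is thus shared among layers labelled by $s$. Each layer carries
its own von Weizs\"acker and Thomas--Fermi energy, and the layers are coupled
by one term quadratic in $a$. The same cubic identity is used in collective
field theory \cite{js}. There the Hilbert transform acts on the particle
coordinate and the resulting functional is a large-$N$ approximation.

The following formal calculation, which is not used elsewhere, illustrates
the role of the coupling. The operator $\Hi$ has continuous spectrum
$i\pi\lambda$ with $|\lambda|\le1$ \cite{kp}, and the constant function has
uniform spectral weight in $\lambda$. Expand Eq.~(\ref{three}) about
$a=k_F/\pi$. A mode of wave number $q=2k_F\bar q$ has stiffness
$\pi k_F(1+\bar q^2-2\bar q\lambda)$, so the static density response is
\begin{equation}
-\frac1{2\pi k_F}\int_{-1}^1\frac{d\lambda}{1+\bar q^2-2\bar q\lambda}
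=-\frac1{\pi q}\ln\left|\frac{2k_F+q}{2k_F-q}\right| .
\end{equation}
This is the 1D Lindhard function, including its singularity at $2k_F$.

\section{Reduction to a finite number of fields}
\label{sec:finite}

The functions
\begin{equation}
e_k(s)=\frac{2\sin k\theta}{\sqrt{\pi\sin\theta}},\qquad k=1,2,\dots,
\end{equation}
form an orthonormal basis of $L^2(0,1)$ and satisfy $|e_k|\le2\sqrt{k/\pi}$.
Let $W_K$ be the span of $1,e_1,\dots,e_{K-1}$, and let
$\varphi_1,\dots,\varphi_K$ be an orthonormal basis of $W_K$. For
$b=\sum_ic_i(x)\varphi_i(s)$ we have $n_b=\sum_ic_i^2$ and
\begin{equation}
F[b]=\int dx\left[\frac12\sum_i(c_i')^2
-\sum_{ijkl}\Gamma_{ijkl}\,c_i'c_jc_kc_l
+\frac{\pi^2}6\int_0^1\Big(\sum_ic_i\varphi_i\Big)^6ds\right],
\label{FK}
\end{equation}
where $\Gamma_{ijkl}=\langle\varphi_i\varphi_j,\Hi(\varphi_k\varphi_l)\rangle$.
The integrand is a polynomial in the $c_i$ and $c_i'$ with universal
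coefficients.

Let $E_K[n]$ be the infimum of Eq.~(\ref{FK}) under the single constraint
$\sum_ic_i^2=n$. It is non-increasing in $K$. The first member is
$E_1=E_W+E_{TF}$, which is also the functional used by Kolomeisky {\it et al.}
\cite{kolomeisky} for hard-core bosons. We claim that {\it there is a
numerical constant $C$ such that, for all $K\ge2$ and all densities,}
\begin{equation}
0\le E_K[n]-E_{kin}[n]\le C\,\frac{\ln K}K\,E_{TF}[n].
\label{rate}
\end{equation}
Since $E_{TF}\le\frac43E_{kin}$ \cite{rs}, this is a bound on the relative
error. It is independent of $N$ and requires no slow variation of the density.

The first inequality follows from Eq.~(\ref{main}). For the second we truncate
the field of Sec.~\ref{sec:backward}. Below, $C$ and $c$ denote positive
numerical constants which may change from line to line.

\subsection{Choice of the trial field}

We may assume $n\not\equiv0$. Since $E_K-E_{kin}\le E_1-E_W=E_{TF}$, it is
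enough to treat large $K$. We take
\begin{equation}
\delta=36\,\frac{\ln K}K,
\end{equation}
so that $\delta^{-1}\le K$ and $r=e^{-\delta}\ge\frac23$. Choose a real
$\gamma$ of density $n/r$ whose kinetic energy is within $\delta E_{TF}[n]$
of $E_{kin}[n/r]$. On the open set where $n>0$ write $u=\sqrt{n/r}\,f$ with
$|f|=1$. Equation~(\ref{convex}) gives
\begin{equation}
\frac r2\Tr\hat p^2\gamma=E_W[n]+\frac12\int n|f'|^2dx
\le E_{kin}[n]+8\delta E_{TF}[n].
\label{choice}
\end{equation}
Together with Eq.~(\ref{MY}), this implies $\int n|f'|^2dx\le CE_{TF}[n]$.

Write the field of Sec.~\ref{sec:backward} as $b=\sqrt n\,v$ with $\|v\|=1$,
and let primes denote $\partial_x$. Both $v'$ and $v\Hi(v^2)$ are orthogonal
to $v$. Hence, for this or any other normalized $v$,
\begin{equation}
\|D(\sqrt n\,v)\|^2=[(\sqrt n)']^2+n\,\|v'-n\,v\Hi(v^2)\|^2 .
\label{split}
\end{equation}
Equation~(\ref{pointwise}) therefore becomes
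\begin{equation}
\|v'-n\,v\Hi(v^2)\|\le|f'| .
\label{pauli}
\end{equation}

\subsection{Decay of the expansion coefficients}

By Eq.~(\ref{Q}) we have $v=\sqrt{A\sin\theta}$, where
\begin{equation}
A(x,\theta)=\frac{\sinh\delta}{2\pi r}\langle f,R(\theta)R(-\theta)f\rangle
\end{equation}
is even and $2\pi$-periodic in $\theta$. We continue $A$ to the strip
$|{\rm Im}\,\theta|\le\delta/4$.

By Eq.~(\ref{factor}), the quantity $16r^2[z(\theta)-m][z(-\theta)-m]$ is the
product of the four factors $1-re^{i(\pm\theta\pm\varphi)}$. For real
$\theta$ the product is positive, and each factor has modulus between $1-r$
and $2$. An imaginary shift of $\theta$ by at most $\delta/4$ changes each
factor by a relative amount not exceeding
\[
\frac{r(e^{\delta/4}-1)}{1-r}=\frac{e^{\delta/4}-1}{e^\delta-1}\le\frac14 .
\]
The phase of the product thus stays below $4\arcsin\frac14<\pi/3$ in modulus,
and the real part of its inverse is at least $c$. In the strip we also have
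$\|R(\pm\theta)\|\le C\delta^{-2}$ and
$\partial_xR=(n/r)R|f\rangle\langle f|R$. With $\kappa(x)=|f'|+n$, the
spectral theorem gives
\begin{equation}
{\rm Re}\,A\ge c\delta,\qquad|A|\le C\delta^{-3},\qquad
|A'|\le C\delta^{-5}\kappa .
\end{equation}
None of these bounds depends on the rank of $\gamma$.

It follows that $\beta=\sqrt A$ is analytic, even and periodic in the strip,
with $|\beta|\le CK^2$ and $|\beta'|\le CK^6\kappa$. The same two bounds hold
for $v$ and $v'$. The coefficients
\[
v_k=\langle e_k,v\rangle
=\frac1{\sqrt\pi}\int_0^\pi\beta\sin\theta\,\sin k\theta\,d\theta
\]
are Fourier coefficients of the odd periodic function $\beta\sin\theta$. A
shift of the contour yields
\begin{equation}
|v_k|\le CK^2e^{-k\delta/4},\qquad|v_k'|\le CK^6e^{-k\delta/4}\kappa .
\label{decay}
\end{equation}

\subsection{The truncation error}

Since $e^{-K\delta/4}=K^{-9}$ and $\delta^{-1}\le K$, we have
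$\sum_{k\ge K}\sqrt k\,e^{-k\delta/4}\le CK^{-7}$. By Eq.~(\ref{decay}) the
tail $w=\sum_{k\ge K}v_ke_k$ obeys $|w|\le CK^{-5}$ and
$\|w'\|\le C\kappa/K$. Set
\begin{equation}
\tilde v=Z\,(v-w),\qquad Z=(1-\|w\|^2)^{-1/2}.
\end{equation}
This is a normalized element of $W_K$. From $Z-1\le CK^{-10}$ and
$|Z'|\le CK^{-6}\kappa$ we obtain
\begin{equation}
|\tilde v-v|\le CK^{-5},\qquad\|\tilde v'-v'\|\le C\kappa/K .
\end{equation}
The operator $\Hi$ is bounded and $|v|,|\tilde v|\le CK^2$, so that
\begin{equation}
\|\tilde v\Hi(\tilde v^2)-v\Hi(v^2)\|\le CK^4\sup_s|\tilde v-v|\le C/K .
\end{equation}
With Eq.~(\ref{pauli}) these estimates give
\begin{equation}
\|\tilde v'-n\,\tilde v\Hi(\tilde v^2)\|^2\le|f'|^2+\frac CK\left(|f'|^2+n^2\right).
\end{equation}

Finally, let $\tilde b=\sqrt n\,\tilde v$ where $n>0$, and $\tilde b=0$
elsewhere. This function is bounded, its derivative is square integrable over
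the set $n>0$, and its norm $\sqrt n$ vanishes at the boundary of that set.
It is therefore a field, and its density is exactly $n$.
Equations~(\ref{split}) and (\ref{choice}) give
\begin{equation}
F[\tilde b]\le E_{kin}[n]+\left(8\delta+\frac CK\right)E_{TF}[n],
\end{equation}
which proves Eq.~(\ref{rate}).

\section{Ground-state profiles from the fields}
\label{sec:profiles}

We return to $N$ fermions in the trap of Sec.~\ref{sec:method}. For a field
with $\int n_b\,dx=N$, the excess energy
\begin{equation}
\eta=F[b]+\int V_{ext}\,n_b\,dx-\sum_{i=1}^N\epsilon_i
\end{equation}
is non-negative by Sec.~\ref{sec:forward}. Equation~(\ref{rate}), applied to
the ground-state density, shows that the infimum of $\eta$ over $K$ fields is
at most $C(\ln K/K)\int T\,dx$.

A small excess also controls the profiles. Put
\begin{equation}
\mu=\frac{\epsilon_N+\epsilon_{N+1}}2,\qquad
\Lambda=1+\frac{4\mu}{\epsilon_{N+1}-\epsilon_N},\qquad
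d=\Lambda\eta+2\sqrt{2N\mu\Lambda\eta}.
\end{equation}
{\it Then the density matrix in Eq.~(\ref{gammab}) satisfies}
\begin{equation}
\sup_{x,x_1}|\gamma_b(x,x_1)-\rho(x,x_1)|\le\frac d{\sqrt{2\mu}},\qquad
\int\Big|\,\|Db\|^2-\tau(x)\Big|\,dx\le2d .
\label{profiles}
\end{equation}

To see this, regard $\rho$ as a projector and put $\bar\rho=1-\rho$ and
$h=\hat H+\mu$. Since $\gamma_b$ and $\rho$ have the same trace,
\begin{equation}
\eta=\Tr|\hat H-\mu|\left[\bar\rho\gamma_b\bar\rho+\rho(1-\gamma_b)\rho\right].
\end{equation}
Both operators in the bracket are positive, and $h\le\Lambda|\hat H-\mu|$.
The two diagonal blocks of $h^{1/2}(\gamma_b-\rho)h^{1/2}$ therefore have
total trace norm at most $\Lambda\eta$. By the Schwarz inequality each
off-diagonal block has trace norm at most
\[
(\Tr h\bar\rho\gamma_b\bar\rho)^{1/2}(\Tr h\rho)^{1/2}\le\sqrt{2N\mu\Lambda\eta}.
\]
Hence $\gamma_b-\rho=\sum_i\lambda_i|\phi_i\rangle\langle\phi_i|$ with
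$\langle\phi_i,h\phi_i\rangle=1$ and $\sum_i|\lambda_i|\le d$. Because
$h\ge\hat p^2/2+\mu$, each of these functions obeys
$\int|\phi_i'|^2dx\le2$ and $|\phi_i(x)|^2\le(2\mu)^{-1/2}$. This proves
Eq.~(\ref{profiles}).

In particular, fix the ground-state density $n$ of any such trap and take any
minimizing sequence in Eq.~(\ref{main}). Then $\eta\to0$, and
\begin{equation}
T(x)=\lim\frac12\int_0^1\left[\partial_xb-b\,\Hi(b^2)\right]^2ds-\frac14n''(x),
\label{That}
\end{equation}
with the limit taken in $L^1$. The right-hand side is built from $n$ alone,
without knowledge of the potential. It is thus a representation of the
operator $\hat T[n]$ introduced in Ref.~\cite{mvt}.

The higher moments follow from the first bound in Eq.~(\ref{profiles}). Since
$\rho$ is smooth, a difference formula with step $t$ and accuracy order $L$,
applied to $\gamma_b$, gives $P_l(x)$ or $S_l(x)$ with error
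$O(t^L+d\,t^{-l})$. The choice $t=d^{1/(L+l)}$ makes this
$O(d^{L/(L+l)})$.

\section{Summary and conclusions}
\label{sec:summary}

We have expressed all moments of the density matrix of a trapped 1D Fermi gas
through the poles of the Green's function of the overlap matrix. The
expressions hold for any smooth confinement and any particle number.

Replacing the poles with a cut gives the exact kinetic energy functional as
the infimum of an explicit energy of one scalar field, constrained only by
the density. Its restriction to $K$ functions of the auxiliary variable gives
a sequence of upper bounds. The sequence starts at the March--Young bound and
converges with relative error $O(K^{-1}\ln K)$ for all densities and particle
numbers at once. The minimizing fields also yield the density matrix and the
kinetic energy density.

Some limits of these results should be noted. We have not optimized the
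constant in Eq.~(\ref{rate}), and we have not tested the accuracy at small $K$
numerically. We make no claim about the cost of finding the global minimum of
Eq.~(\ref{FK}). The bounds on the profiles in Eq.~(\ref{profiles}), unlike the
bound on the energy, depend on $N$ and on the level spacing at the Fermi
energy.

\appendix
\section{Lower bound on the truncation error}

We show that {\it there is a numerical constant $c>0$ with the following
property. Let $W$ be any space of bounded real functions on $(0,1)$ of
dimension $K\ge2$, and let $n=e^{-x^2}/\sqrt\pi$. Then every field with
$b(x,\cdot)\in W$ and $n_b=n$ satisfies}
\begin{equation}
F[b]-E_{kin}[n]\ge\frac c{K\ln K}.
\label{lower}
\end{equation}
The idea is that a nearly optimal field for one particle is a narrow peak
which crosses the whole interval $0<s<1$.

Suppose that $F[b]-E_{kin}[n]\le\eta$ with $0<\eta<10^{-2}$. Take $u$ and
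$M=U^T\Sigma U$ from Sec.~\ref{sec:forward}, and write $u=\sqrt n\,f$ and
$b=\sqrt n\,v$. The spectral measure of $M$ in the unit vector $f$ is
$v^2ds$. For one particle $E_{kin}=E_W$, so
$\frac12\int n\|f'\|^2dx\le\eta$.

We use the coordinate $y=\int_{-\infty}^xn\in(0,1)$, in which
$dM/dy=|f\rangle\langle f|$. Let $\bar f=\int_0^1f\,dy$. The Poincar\'e
inequality for the Gaussian weight gives
$\int_0^1\|f-\bar f\|^2dy\le\frac12\int n\|f'\|^2dx\le\eta$. In particular
$\bar f\ne0$. Let $\xi=\bar f/\|\bar f\|$, and let $g(y)$ be the component of
$f$ orthogonal to $\xi$. Then $\int_0^1\|g\|^2dy\le\eta$.

Split $M(y)$ into blocks along $\xi$ and its orthogonal complement. The
diagonal element $m$, the off-diagonal vector $w$ and the remaining block
$M^\perp$ are
\begin{equation}
m(y)=m_0+y-\int_0^y\|g\|^2,\qquad
w(y)=w_0+\int_0^y\langle f,\xi\rangle g,\qquad
M^\perp(y)=M^\perp_0+\int_0^y|g\rangle\langle g| .
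\end{equation}
From $0\le M\le1$ at $y=0$ and $y=1$ we get $0\le m_0\le\eta$ and
$\|w_0\|^2\le m_0$. Hence $|m(y)-y|\le\eta$ and
$\|M^\perp-M_0^\perp\|\le\eta$.

Let $\nu_\phi$ denote the spectral measure of $M_0^\perp$ in a vector $\phi$.
By the Schwarz inequality, every $\nu_{w(y)}$ is dominated by the measure
$\nu=2\nu_{w_0}+2\int_0^1\nu_{g(y)}dy$, whose mass is at most $4\eta$. We put
\begin{equation}
\delta=10^4\,\eta\ln(1/\eta),\qquad
X(y)=\frac1\delta\int\frac{d\nu(t)}{|y+i\delta-t|}.
\end{equation}
Then $\delta\ge\eta$ and
$\int_0^1X\,dy\le(8\eta/\delta)\,{\rm arsinh}(1/\delta)\le16\times10^{-4}$.

The vector $\zeta=(y+i\delta-M_0^\perp)^{-1}w$ satisfies $\|\zeta\|^2\le X$
and $|\langle w,\zeta\rangle|\le\delta X$. Moreover,
\begin{equation}
(M-y)(\xi+\zeta)=\left(m-y+\langle w,\zeta\rangle\right)\xi
+\left(i\delta+M^\perp-M_0^\perp\right)\zeta ,
\end{equation}
and the norm of this vector is at most $\eta+\delta X+2\delta\sqrt X$. Let
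${\cal P}(y)$ be the spectral projector of $M(y)$ outside
$[y-\delta,y+\delta]$. It follows that
\begin{equation}
\|{\cal P}f\|\le\|g\|+\|{\cal P}\xi\|\le\|g\|+\frac\eta\delta+X+3\sqrt X .
\end{equation}
The right-hand side has integral less than $\frac12$ over $0<y<1$. Since
$\|{\cal P}f\|\le1$, we also have $\int_0^1\|{\cal P}f\|^2dy\le\frac12$.

Finally, $v$ is a unit vector of $W$. Hence $v^2\le\sum_i\varphi_i(s)^2$ for
an orthonormal basis $\varphi_i$ of $W$, and
\begin{equation}
\frac12\le\int_0^1dy\int_{|s-y|\le\delta}v^2\,ds
\le2\delta\int_0^1\sum_i\varphi_i^2\,ds=2\delta K .
\end{equation}
Thus $\eta\ln(1/\eta)\ge1/(4\times10^4K)$. For a small enough numerical
constant $c$, this inequality fails at $\eta=c/(K\ln K)$ for every $K\ge2$.
Equation~(\ref{lower}) follows.

\end{document}
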